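# The Li–Yau inequality fails in dimensions three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that for $n\ge3$ the scale invariant energy $\int|\vec H|^n$ does not control the multiplicity of a closed $n$-dimensional immersion. We also construct integral $n$-varifolds with mean curvature in $L^n$ and a point of infinite density.

**Key words:** total mean curvature, Li–Yau inequality, catenoidal necks, varifolds.

**MSC:** 53A07, 53C42, 49Q15, 49Q20

## 1 Introduction

The total mean curvature of a smooth immersion $f:M\to\mathbb R^N$ of an $n$-dimensional manifold is
$$\mathcal W(f)=\int_M|\vec H|^n\,d\mu ,$$
where $\vec H=\Delta f$ is the mean curvature vector and $\mu$ is the induced measure. It is invariant under scaling, and for $n=2$ it is four times the Willmore energy. If $M$ is closed, then $\mathcal W(f)\ge\mathcal W(\mathbb S^n)=n^n|\mathbb S^n|$ by a theorem of Chen [C].

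For surfaces Li and Yau [LY] proved more. If some point has $k$ preimages, then
$$\mathcal W(f)\ge k\,\mathcal W(\mathbb S^2).\tag{1.1}$$
So a closed surface with less than the energy of two spheres is embedded, and any bound on the energy bounds the multiplicity. By Simon's monotonicity formula [Si] it bounds all area ratios as well. Much of the existence and compactness theory for the Willmore functional rests on these facts, see for instance [Si], [Sch], [SSW].

We ask whether they remain true for $n\ge3$. At a point $p$ with $k$ preimages the monotonicity formula gives
$$k\le\frac1{4n|\mathbb S^{n-1}|}\int_M|\vec H|^2\,|f-p|^{2-n}\,d\mu .$$
For $n=2$ this is (1.1). For $n\ge3$, Hölder's inequality fails to bound the right hand side by $\mathcal W(f)$, because $\int|f-p|^{-n}d\mu$ diverges logarithmically.

Let $\beta_n(k)$ be the infimum of $\mathcal W$ over all closed connected immersed hypersurfaces in $\mathbb R^{n+1}$ that have a point with at least $k$ preimages. Our main result shows that both consequences of (1.1) are special to surfaces.

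**Theorem 1.1.** *For every $n\ge3$ we have*
$$\beta_n(2)<2\,\mathcal W(\mathbb S^n).$$
*Moreover there is a constant $C=C(n)$ such that for all $k\ge2$*
$$\beta_n(k)\le C\quad\text{if }n\ge4,\qquad\qquad\beta_3(k)\le C\log k .$$
*The last two bounds are realized by immersed spheres.*

If $\vec H\in L^p$ with $p>n$, the density of an $n$-varifold exists and is finite everywhere, by Allard [A]. Kuwert and Schätzle [KS] proved the same for integral varifolds with $p=n=2$. For $p=n\ge3$ the isoperimetric inequality gives lower bounds for the area ratios, see [A], [MS], [M]. We know of no earlier result deciding whether upper bounds hold in this case, or whether the embeddedness criterion survives.

Our starting point is an idea of Schygulla [Sch, Section 2]. He considers two nearly coincident spheres joined by a catenoidal neck. The neck costs no energy, but its flux acts as a force on the two sheets, and he uses this force to push the Willmore energy below $8\pi$. Kusner and McGrath [KM] developed the construction for all genera.

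We use the idea twice. First, we rotate the neck along a sphere of codimension two. For $n\ge3$ the energy gained is then large enough to pay for pushing the sheets through each other. Second, we join about $L$ sheets in a chain, so that each neck passes its force on to the next sheet. A force of order one is then absorbed by a mean curvature of order $1/L$. Such a chain can acquire one more sheet at a cost of order $L^{2-n}$, which is summable for $n\ge4$. The pieces of the chain are Otsuki's minimal hypersurfaces [O]. A related effect occurs for curves: a great circle of $\mathbb S^2$ covered many times can be deformed into one covered two more times through curves of small curvature, see Saldanha and Zühlke [SZ].

In higher codimension the logarithm can be removed.

**Theorem 1.2.** *There is a constant $C$ such that for every $k$ some closed connected $3$-manifold has an immersion into $\mathbb R^{12}$ with $\mathcal W\le C$ and a point with at least $k$ preimages.*

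Continuing the constructions through infinitely many scales gives the following.

**Theorem 1.3.** *Let $N=n+1$ if $n\ge4$, and $N=12$ if $n=3$. There is a compactly supported integral $n$-varifold $\mu$ in $\mathbb R^N$, whose first variation is represented by a mean curvature vector in $L^n(\mu)$, such that*
$$\lim_{R\searrow0}R^{-n}\mu(B_R(0))=\infty .$$
*Away from the origin $\mu$ is induced by a smooth proper immersion.*

We do not determine the value of $\beta_n(2)$, and we do not know whether $\beta_3(k)$, which concerns hypersurfaces only, is bounded.

The paper is organized as follows. Section 2 contains the bound for $\beta_n(2)$, and in Section 3 we complete the proof of Theorem 1.1. Theorems 1.2 and 1.3 are proved in Sections 4 and 5. The appendix contains a formula for the mean curvature of a slowly varying cone and a lemma on removing branch points. Unless stated otherwise, $C$ denotes constants depending only on $n$.

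## 2 A double point below the energy of two spheres

We write points of $\mathbb S^n$ as $\omega=(x,y)\in\mathbb C\times\mathbb R^{n-1}$, with $x=x_1+ix_2$, and put $z=|x|$. The image of the measure $d\omega$ under $\omega\mapsto x$ is $|\mathbb S^{n-2}|(1-z^2)^{\frac{n-3}2}dx$. On $\{z>0\}\subset\mathbb S^n$ we have
$$|\nabla z|^2=1-z^2,\qquad\Delta\log z=-(n-1),\qquad\langle\nabla x_1,\nabla\log z\rangle=x_1(z^{-2}-1).\tag{2.1}$$

**Lemma 2.1.** *For $n\ge3$ there is a non-injective immersion $f:\mathbb S^1\times\mathbb S^{n-1}\to\mathbb R^{n+1}$ with $\mathcal W(f)<2\mathcal W(\mathbb S^n)$.*

*Proof.* For a function $u$ on a domain in $\mathbb S^n$ put
$$w=(1+|\nabla u|^2)^{-1/2},\qquad P=\operatorname{div}(w\nabla u).$$
The radial graphs $f=e^{\pm u(\omega)}\omega$ satisfy $|f||\vec H|=|nw\mp P|$ and $d\mu=|f|^nw^{-1}d\omega$. If $|P|\le1$, Taylor's formula shows that the sum of their energies is at most
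$$n^n\int\Big(2w^{n-1}+\Big(\frac{n-1}n+C|P|\Big)\frac{P^2}w\Big)d\omega .\tag{2.2}$$

For small $\tau>0$ consider the catenoid $\{z=\tau\cosh(t/\tau)\}\subset\mathbb R\times\mathbb S^n$. It is a smooth closed hypersurface diffeomorphic to $\mathbb S^1\times\mathbb S^{n-1}$. It consists of the graphs $t=\pm u_0$ over $\{z\ge\tau\}$, where $u_0=\tau\operatorname{arccosh}(z/\tau)$. By (2.1), the corresponding quantities are
$$1-w_0^2=\frac{\tau^2(1-z^2)}{(1-\tau^2)z^2},\qquad w_0\nabla u_0=\frac{\tau\,\nabla\log z}{\sqrt{1-\tau^2}},\qquad P_0=-\frac{(n-1)\tau}{\sqrt{1-\tau^2}} .\tag{2.3}$$

Put $\ell=\log(1/\tau)$ and $\kappa=\frac{11}{10}$. Fix a smooth function $\psi$ with $\psi(0)=1$, with $\psi=0$ on $[\frac9{10},\infty)$, and with $I:=\int_0^\infty\psi'^2\le\frac65$. Define
$$\eta=\psi\Big(-\frac{\log z}\ell\Big),\qquad v=-\kappa\tau\ell\,x_1\eta,\qquad u=u_0+v .$$
Since $v=0$ for $z\le\tau^{9/10}$, the two graphs $e^{\pm u}\omega$ over $\{z\ge\tau\}$ form a smooth immersion $f$ of $\mathbb S^1\times\mathbb S^{n-1}$. The function $u$ is positive for $z$ slightly larger than $\tau$. At $x=1$ it equals $(1-\kappa)\tau\ell+O(\tau)<0$. Hence $u$ vanishes somewhere in $\{z>\tau\}$, and $f$ is not injective.

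On $\{\tau<z<\tau^{9/10}\}$, formula (2.3) gives
$$2w^{n-1}\le2-(n-1)\tau^2z^{-2}+C(\tau^2+\tau^4z^{-4}),\qquad\int\frac{P^2}w\,d\omega=O(\tau^2).$$

On $\{z\ge\tau^{9/10}\}$ we have
$$|\nabla u_0|\le\frac{C\tau}z,\qquad|\nabla^2u_0|\le\frac{C\tau}{z^2},\qquad|\nabla v|\le C\tau\ell,\qquad|\nabla^2v|\le\frac{C\tau\ell}z .$$
In particular both gradients are $O(\tau^{1/10})$. The operator $P$ has the form $a^{ij}(\nabla u)\nabla^2_{ij}u$, with $a^{ij}(p)=\delta^{ij}+O(|p|^2)$ and $\partial_pa^{ij}=O(|p|)$. Therefore
$$P=P_0+\Delta v+O(\tau^{6/5}\ell/z),\qquad|P|\le C\tau^{1/10}\ell .$$
Also
$$2w^{n-1}=2-(n-1)|\nabla u|^2+O(|\nabla u|^4),\qquad|\nabla u_0|^2=\tau^2z^{-2}+O(\tau^2+\tau^4z^{-4}).$$
The mixed terms $\langle\nabla u_0,\nabla v\rangle$ and $P_0\Delta v$ are odd in $x_1$, so they integrate to zero.

We insert these estimates in (2.2) and use
$$\int_{z>\tau}z^{-2}d\omega=2\pi|\mathbb S^{n-2}|\ell+O(1),\qquad\int_{z>\tau}\tau^4z^{-4}d\omega=O(\tau^2).$$
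The result is
$$\frac{\mathcal W(f)}{n^n}-2|\mathbb S^n|\le(n-1)\Big(-2\pi|\mathbb S^{n-2}|\tau^2\ell+\int\Big(\frac{(\Delta v)^2}n-|\nabla v|^2\Big)d\omega\Big)+O(\tau^2).\tag{2.4}$$

Let $\mathcal L=\Delta+n$. The integral in (2.4) equals $\frac1n\int(\mathcal Lv)^2-\int v\mathcal Lv$. Since $\mathcal Lx_1=0$, we have
$$-\int v\mathcal Lv=\kappa^2\tau^2\ell^2\int x_1^2|\nabla\eta|^2=O(\tau^2).$$
By (2.1), on $\{z\ge\tau^{9/10}\}$,
$$\mathcal L(x_1\eta)=2\langle\nabla x_1,\nabla\eta\rangle+x_1\Delta\eta=-\frac{2\psi'}\ell\,\frac{x_1}{z^2}+O\Big(\frac1\ell+\frac1{\ell^2z}\Big).$$
The error term has $L^2$-norm $O(1/\ell)$, so
$$\int(\mathcal L(x_1\eta))^2=\frac{4\pi|\mathbb S^{n-2}|}\ell\,(I+o(1)).$$
Hence the right hand side of (2.4) is
$$2\pi(n-1)|\mathbb S^{n-2}|\,\tau^2\ell\,\Big(-1+\frac{2\kappa^2I}n+o(1)\Big).$$
As $2\kappa^2I\le2.904<n$, this is negative for small $\tau$. $\square$

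The argument needs $\kappa>1$, and always $I>1$. It therefore breaks down for $n=2$, as it must by (1.1).

## 3 Proof of Theorem 1.1

The first assertion is Lemma 2.1. For the other two we construct a family of hypersurfaces of $\mathbb S^n$ with growing area and small mean curvature. We then let a cone run slowly through this family.

Put $m=n-2\ge1$. A *profile* is a regular curve $c=(x,r)$ in the hemisphere
$$\{(x,r)\in\mathbb C\times\mathbb R:\ |x|^2+r^2=1,\ r\ge0\}.$$
It generates the hypersurface $\{(x,r\zeta):\zeta\in\mathbb S^m\}$ of $\mathbb S^n$. We write $e^{i\theta}c=(e^{i\theta}x,r)$.

Parametrize $c$ by arc length $s$, and let $\nu=c\times c'$, so that $\nu'=\varkappa c'$ for some function $\varkappa$. The mean curvature of the hypersurface is $\varkappa+m\nu_r/r$, where $\nu_r=x_1x_2'-x_2x_1'$ is the last component of $\nu$. So minimal profiles solve a smooth second order equation in $\{r>0\}$. Along them the flux $J=r^m\nu_r$ is constant, and with $\theta=\arg x$ we have
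$$r'^2=1-r^2-J^2r^{-2m},\qquad r''=-r+mJ^2r^{-2m-1},\qquad\theta'=\frac{Jr^{-m}}{1-r^2}.\tag{3.1}$$

Let $a_*=(m+1)^{-1/2}$. For $a\in[0,a_*]$ let $c_a$ be the minimal profile with
$$c_a(0)=(a,\sqrt{1-a^2}),\qquad c_a'(0)=(i,0).$$
Its flux is $J=a(1-a^2)^{m/2}$. We call $c_a(0)$ the *apex*.

The curve $c_0(s)=(i\sin s,\cos s)$ generates a great sphere. The curve $c_{a_*}$ is the circle $|x|=a_*$. For small $a>0$ the curve $c_a$ generates a chain of almost great spheres joined by catenoidal necks. The next lemma gives bounds that remain uniform as the necks close. We write $D=a\,\partial_a$.

**Lemma 3.1.** *There are smooth positive functions $S$ and $\Phi$ on $(0,a_*]$ with $c_a(s+S(a))=e^{i\Phi(a)}c_a(s)$, where $\Phi(a)$ is the angle swept out by $x$ on $[0,S(a)]$. They satisfy*
$$S+S^{-1}+\Phi+|D\Phi|+|D^2\Phi|\le C.\tag{3.2}$$
*Near each point of $c_a([0,S(a)])$, and locally in $a$, the curves have a smooth parametrization $c(u,a)$ with*
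$$|Dc|+|D^2c|\le C,\qquad|Dc_u|\le C|c_u|,\qquad|c_{uu}|\le Ca^{-1}|c_u|^2.\tag{3.3}$$

*Proof.* By (3.1), $r$ moves in a strictly convex potential which tends to infinity at $0$ and at $\infty$. Moreover
$$r''(0)=-\frac{1-(m+1)a^2}{r(0)}.$$
So for $0<a<a_*$ the function $r$ is periodic with a maximum at $s=0$, and its period $S(a)$ is smooth in $a$. After one period the initial data are reproduced up to a rotation by the angle $\Phi(a)=\int_0^S\theta'\,ds$.

Near $a_*$ we can write $r'=(a_*-a)g(s,a)$ with $g$ smooth. Linearizing (3.1) shows that $g(\cdot,a_*)$ is a nonzero multiple of $\sin(\sqrt{2m+2}\,s)$. By the implicit function theorem, $S$ and $\Phi$ extend smoothly to $a_*$. Thus (3.2) and (3.3) hold on every interval $[a_0,a_*]$ with $a_0>0$, by compactness, with $u=s$.

Now let $a\le a_0$ be small. The minimum $\rho$ of $r$ is the small root of
$$\rho^m\sqrt{1-\rho^2}=a(1-a^2)^{m/2}.$$
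Hence $a/C\le\rho\le\frac18$, and $D\log\rho$ and $D^2\log\rho$ are bounded.

The arc $c_a([0,S])$ is symmetric about its waist, where $\theta=\Phi/2$. We parametrize the part where $r\le\frac12$ by
$$r=\rho\cosh u,\qquad\theta=\tfrac12\Phi+\vartheta(u,a),\qquad\vartheta(0,a)=0 .$$
Substituting in (3.1) gives
$$\vartheta_u=\frac{\rho\,G\sqrt{1-\rho^2}}{(1-r^2)\sqrt{1-r^2-\rho^2G^2}},\qquad G(u)=\Big(\sum_{j=0}^{m-1}\cosh^{2j}u\Big)^{-1/2}.$$
Here $0<G\le1$, the derivatives of $G$ are bounded, and the last radicand is at least $\frac12$. The derivatives of $r$ of order at most two with respect to $\partial_u$ and $D$ are $O(r)$. It follows that
$$|\vartheta_u|+|\vartheta_{uu}|+|D\vartheta_u|+|D^2\vartheta_u|\le C\rho,\qquad|\vartheta|+|D\vartheta|+|D^2\vartheta|\le C\rho|u|\le Cr.\tag{3.4}$$

The arc from the apex down to $r=\frac15$ depends smoothly on $a\in[0,a_0]$, including $a=0$. Let $\theta_*(a)$ be the angle at which it reaches $r=\frac14$. This is a smooth function with $\theta_*(0)=\frac\pi2$. Define $u_*>0$ by $\rho\cosh u_*=\frac14$. Then $Du_*$ and $D^2u_*$ are bounded, and
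$$\tfrac12\Phi=\theta_*(a)+\vartheta(u_*,a).$$
With (3.4) this proves the bounds on $\Phi$.

On the neck we have $|c_u|\ge r/C$. This follows from the formula for $\vartheta_u$ if $|u|\le1$, and from $r_u=\rho\sinh u$ otherwise. By (3.4) and the bounds on $\Phi$,
$$|c_u|+|c_{uu}|+|Dc_u|\le Cr,\qquad|Dc|+|D^2c|\le C.$$
Since $r\ge\rho\ge a/C$, we obtain (3.3) on the neck. We also see that the neck has bounded length.

The rest of the period consists of the arc from the apex and its mirror image, rotated by $\Phi(a)$. There (3.3) holds with the arc length from the nearest apex as parameter. The bounds on $S$ follow as well. $\square$

By smooth dependence there is a small $\sigma>0$ with the following property. For all $a\in[0,a_*]$, an arc of $c_a$ around the apex is a graph
$$x_1=h_a(x_2),\qquad|x_2|\le\sigma .$$
Here $h$ is smooth in $(a,x_2)$ and even in $x_2$, and $h_0=0$. These arcs are shorter than $\inf S/2$, and their $x$-components lie in a fixed disc of radius less than one.

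Fix a smooth function $\chi:[-\sigma,0]\to[0,1]$ that equals $0$ near $-\sigma$ and $1$ near $0$. The *transition from $a$ to $b$* is the profile
$$x_1=(1-\chi)h_a+\chi h_b,\qquad-\sigma\le x_2\le0 .$$
It depends smoothly on $(a,b)\in[0,a_*]^2$ and is minimal for $a=b$. Its mean curvature is therefore at most $C|a-b|$.

Fix a smooth nondecreasing function $\varphi:[0,\infty)\to[0,1]$ with $\varphi(\xi)=\xi$ for $\xi\le\frac12$ and $\varphi(\xi)=1$ for $\xi\ge1$. For real $L\ge1$ put
$$a_j=a_*\varphi(j/L)\quad(j\ge0),\qquad\theta_1=0,\qquad\theta_{j+1}=\theta_j+\Phi(a_j)\quad(j\ge1).$$
For $j\ge1$ we have
$$a_j\ge\frac1{CL},\qquad|a_j-a_{j-1}|\le\frac CL,\qquad|\partial_L\log a_j|\le\frac CL,\qquad|\partial_L^2\log a_j|\le\frac C{L^2}.\tag{3.5}$$

We join the following pieces to a smooth profile.

- Piece $0$ starts at $(x,r)=(-i,0)$. It follows $c_0$ up to $x_2=-\sigma$ and ends with the transition from $0$ to $a_1$.
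- Piece $j\ge1$ is $e^{i\theta_j}c_{a_j}([0,S(a_j)])$, except that its final part is replaced by the transition from $a_j$ to $a_{j+1}$, rotated by $\theta_{j+1}$.

Beginning with piece $\lceil L\rceil$, this profile runs along the circle $x=a_*e^{i\theta}$ with $\theta\ge\theta_{\lceil L\rceil}$. Note that $\theta_{\lceil L\rceil}\le L\sup\Phi$. Put $K=\sup\Phi+2\pi$. We stop the profile at $\theta=KL$, rotate it by $-KL$, and continue it by its mirror image under $x\mapsto\bar x$.

The result is a smooth profile $\Gamma_L$ which depends smoothly on $L$. Near its ends it consists of great circle arcs that meet $\{r=0\}$ orthogonally. Parametrizing $\Gamma_L$ with constant speed over $[0,\pi]$, we obtain a smooth family of immersions
$$X_L:\mathbb S^{n-1}\to\mathbb S^n,\qquad L\ge1 .$$
The middle part of $\Gamma_L$ covers the circle $|x|=a_*$ over an angle of at least $4\pi L$. So $X_L$ has points with at least $L$ preimages. Since $\Gamma_L$ consists of at most $CL$ pieces of bounded length, the area of $X_L$ lies between $L/C$ and $CL$. By (3.5) its mean curvature is at most $C/L$.

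**Lemma 3.2.** *Let $b\ge1$ be a smooth function on an interval $\mathcal I$ with $|b'|+|b''|\le C_0$, and let $L(t)=\sqrt{b(t)}$. Then the immersion $f(p,t)=e^tX_{L(t)}(p)$ satisfies*
$$\mathcal W(f)\le C\int_{\mathcal I}L(t)^{1-n}\,dt .$$
*Its area element is comparable to $e^{nt}d\mu_{X_{L(t)}}dt$. The constants depend only on $n$ and $C_0$.*

*Proof.* Dots denote derivatives in $t$. We have $|\dot L|+|\ddot L|\le C/L$. By (3.5), the first two time derivatives of $\log a_j$ are $O(L^{-2})$ for $j\ge1$.

The rotation angles that occur in the first half of $\Gamma_L$ are $\Theta_j=\theta_j-KL$. Only the terms $\Phi(a_i)$ with $i<L$ contribute to their derivatives. Therefore (3.2) and (3.5) give $|\partial_L\Theta_j|+|\partial_L^2\Theta_j|\le C$, and so
$$|\dot\Theta_j|+|\ddot\Theta_j|\le C/L .$$

On the minimal part of piece $j\ge1$ we use the parametrization $e^{i\Theta_j(t)}c(u,a_j(t))$ from Lemma 3.1. We call it $c(u,t)$ again. By (3.3) and (3.5),
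$$|c_t|+|c_{tt}|\le\frac CL,\qquad|c_{tu}|\le\frac CL|c_u|,\qquad|c_{uu}|\le CL|c_u|^2.$$
The same bounds hold on the transitions and on the initial arc of $c_0$, since these are rotations of a compact smooth family of curves. By symmetry they hold on the second half of $\Gamma_L$.

Now (A.2) shows that the normal velocity $V$ and the normal acceleration $B$ satisfy $|V|+|B|\le C/L$. The mean curvature of $X_L$ obeys the same bound, and its area is at most $CL$. The claim follows from Lemma A.1. $\square$

To close up the ends, we observe that $X_1$ is regularly homotopic to a great sphere. Indeed, for $L=1$ we have $a_1=a_*$, so we may decrease the stopping angle from $K$ to $0$. The profile then becomes a graph $x_1=h(x_2)$ over $[-1,1]$, where $h$ vanishes near $\pm1$. Multiplying $h$ by a factor that decreases from $1$ to $0$ deforms it into $c_0$. We fix this homotopy, parametrized over a unit interval and stationary near its ends.

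Let $k\ge2$ and $T=k^2+1$. Let $b$ be the convolution of
$$t\mapsto\max\{1,\min\{-t,\,t+2T\}\}$$
with a fixed mollifier supported in $[-\frac12,\frac12]$. Then $b=1$ near $t=0$ and near $t=-2T$, and $b(-T)\ge k^2$. By Lemma 3.2, the immersion $f=e^tX_{L(t)}$ over $[-2T,0]$ has energy at most
$$C\int_0^T(1+s)^{\frac{1-n}2}\,ds\le\begin{cases}C&\text{if }n\ge4,\\ C\log k&\text{if }n=3.\end{cases}$$
At $t=-T$ it has points with at least $k$ preimages.

On $[0,1]$, and in reverse on $[-2T-1,-2T]$, we continue $f$ by the fixed regular homotopy. By scale invariance this adds an energy independent of $k$. At both ends $f$ now parametrizes part of a hyperplane through the origin. We fill the inner end with a flat disc. We close the outer end with a fixed cap, taken from a smooth convex hypersurface that contains a large flat disc.

This gives an immersion of $\mathbb S^n$ with the required properties, and Theorem 1.1 is proved. $\square$

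## 4 Bounded energy in dimension three

For $n=3$ the cost $L^{2-n}$ of an additional sheet just fails to be summable. We therefore let the area grow in much smaller steps. This is possible because there are minimal tori with incommensurable areas.

In this section $x\in\mathbb R$ and $y\in\mathbb R/2\pi\mathbb Z$. Consider the maps
$$Y_1=\tfrac1{\sqrt2}\big(e^{2ix},e^{2iy}\big)\in\mathbb C^2,\qquad Y_2=\tfrac1{\sqrt3}\big(e^{2iy},e^{i(y+\sqrt3x)},e^{i(y-\sqrt3x)}\big)\in\mathbb C^3 .$$
They cover the Clifford torus and the equilateral torus, see [B]. Both induce the metric $2(dx^2+dy^2)$, and in this metric $\Delta Y_j=-2Y_j$. So both are minimal in the unit sphere. Their periods in $x$ are
$$T_1=\pi,\qquad T_2=2\pi/\sqrt3 .$$
We regard them as maps into the first and the second factor of $\mathbb C^2\times\mathbb C^3\times\mathbb C=\mathbb R^{12}$.

A *$q$-string of type $j$* is the immersion $Y_j$ with $x\in\mathbb R/qT_j\mathbb Z$. Its *length* is $qT_j$, and its area is $4\pi$ times its length. The cone $e^tY_j$ over a string has zero energy. We say that an immersion over a $t$-interval *connects* two collections of strings if it equals the cones over these collections near the two ends of the interval.

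**Lemma 4.1.** *Over any unit interval, and in either order, $q$ copies of the $1$-string of type $j$ can be connected to the $q$-string of type $j$ with arbitrarily small energy.*

*Proof.* Take $q$ copies of the cylinder with coordinates $t$ and $x\in\mathbb R/T_j\mathbb Z$. Choose $q-1$ disjoint slits from interior points to one end. Along the $i$-th slit, glue the copies $i$ and $i+1$ crosswise.

This gives a branched covering with simple branch points. It is trivial near one end and a connected $q$-fold covering near the other. We take its product with the $y$-circle and compose with $e^tY_j$. The result is a minimal immersion away from the branch circles. These are removed by Lemma B.1, using the last factor $\mathbb C$. $\square$

**Lemma 4.2.** *Let $l_1=qT_1$ and $l_2=pT_2$, and suppose that $0<\delta:=|l_1-l_2|\le l_1/2$. Then the $q$-string of type $1$ and the $p$-string of type $2$ can be connected, in either order, with energy at most $C\delta^2/l_1$.*

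*Proof.* For $\xi\in\mathbb R/\mathbb Z$ and $s\in[0,\frac\pi2]$ put
$$X=\big(\cos s\;Y_1(l_1\xi,y),\ \sin s\;Y_2(l_2\xi,y),\ 0\big).$$
For fixed $s$ this map induces the flat metric $2(l^2d\xi^2+dy^2)$, where $l^2=l_1^2\cos^2s+l_2^2\sin^2s$. In this metric
$$\Delta Y_j=-2Y_j+\tfrac12\big(l_j^2/l^2-1\big)\,\partial_x^2Y_j .$$
So the mean curvature of $X$ in the sphere is at most $C\eta$, where $\eta=\delta/l_1$.

The vector $X_s$ is a unit normal, and $X_{ss}=-X$. Let $s(t)$ run between $0$ and $\frac\pi2$ over an interval of length $1/\eta$. We choose it stationary near the ends and with $|\dot s|+|\ddot s|\le C\eta$. In Lemma A.1 we then have $V=\dot sX_s$ and $B=\ddot sX_s$. Hence
$$\mathcal W(e^tX)\le C\eta^3\cdot l_1\cdot\eta^{-1}=C\delta^2/l_1 .\qquad\square$$

*Proof of Theorem 1.2.* We start at $t=0$ with thirty $1$-strings of type $1$ and proceed in steps towards $t=-\infty$. Before each step we have a collection of $1$-strings of total length $A\ge30\pi$.

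Let $\lambda=(2+\sqrt3)^j=u+v\sqrt3$, with $u,v\in\mathbb N$, be the largest such power with $2\pi\lambda\le A$. Then
$$j\ge2,\qquad\lambda\ge A/C,\qquad u-v\sqrt3=\frac1\lambda,\qquad\frac\lambda4\le v\sqrt3\le\frac\lambda2 .$$
The strings of one of the two types have total length at least $A/2\ge\pi\lambda$. Therefore one of the following two exchanges is possible.

- Replace $2v$ strings of type $1$ by $u$ strings of type $2$. The length increases by $uT_2-2vT_1=2\pi/(\sqrt3\,\lambda)$.
- Replace $3v$ strings of type $2$ by $2u$ strings of type $1$. The length increases by $2uT_1-3vT_2=2\pi/\lambda$.

To carry out the exchange, we join the selected strings by Lemma 4.1, change their type by Lemma 4.2, and separate them again by Lemma 4.1. The other strings continue as cones.

Let $A_i$ be the total length before step $i$, and let $\delta_i=A_{i+1}-A_i$. Then $\delta_i<\frac12$, and $\delta_i$ is comparable to $1/A_i$. In particular $A_i\to\infty$. The length exchanged in step $i$ is comparable to $A_i$. So this step can be made with energy at most
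$$C\delta_i^2/A_i+2^{-i}\le C\delta_i/A_i^2+2^{-i}.$$
The energy of all steps together is therefore at most
$$C\int_{30\pi}^\infty\frac{dA}{A^2}+2<\infty .\tag{4.1}$$

Given $k$, we stop as soon as there are $30k$ strings of one type. At this time there are points with at least $30k$ preimages. We then perform the same exchanges in reverse, while $t$ continues to decrease. This returns us to thirty strings of type $1$, and the energy of the reversed steps obeys the same bound.

Each of the sixty ends is closed by a scaled copy of one of two fixed solid tori of the form $(\alpha(s)e^{2ix},\beta(s)e^{2iy},0,0)$. Here $(\alpha,\beta)$ is a regular plane curve in the positive quadrant. It starts along the diagonal and ends with a segment orthogonal to the axis $\alpha=0$.

We obtain a closed immersed $3$-manifold whose energy is bounded independently of $k$. Every component reaches the level $t=0$, so there are at most thirty components. One of them has a point with at least $k$ preimages. $\square$

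**Remark 4.3.** Self-intersections are not essential in high codimension. Near a point with $k$ preimages, the area ratio in some small ball is at least half that of $k$ planes. By Whitney's theorem, a $C^2$-small perturbation in $\mathbb R^N$ with $N\ge\max\{2n+1,12\}$ is an embedding. So for every $n\ge3$ there are closed embedded $n$-dimensional submanifolds of $\mathbb R^N$ with bounded total mean curvature and arbitrarily large area ratios.

## 5 Points of infinite density

We now prove Theorem 1.3.

Let $n\ge4$. We apply Lemma 3.2 on $(-\infty,0]$, where $b$ is the mollification of $\max\{1,-t\}$, and we close the outer end as in Section 3. This gives a bounded immersion $f:M\to\mathbb R^{n+1}\setminus\{0\}$, which is proper and has $\mathcal W(f)<\infty$. Let $\mu$ be the image of its area measure. Since $|f|=e^t$, and the area of $X_{L(t)}$ is comparable to $\sqrt{|t|}$, we have for small $R$
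$$C^{-1}R^n|\log R|^{1/2}\le\mu(B_R(0))\le CR^n|\log R|^{1/2}.$$

Let $n=3$. We perform all the steps of Section 4, without reversing them, and close the thirty outer ends. By (4.1) the energy is finite. We choose the perturbations from Lemma B.1 so small that $e^t\le|f|\le2e^t$, and that the area over each unit $t$-interval is at most doubled. These perturbations do not decrease the area element.

During step $i$ the area of the unperturbed cross-section in the unit sphere lies between $4\pi A_i$ and $4\pi A_{i+1}$. Each step takes at least one unit of time and increases $A$ by less than one. Therefore
$$R^{-3}\mu(B_R(0))\to\infty\quad\text{as }R\searrow0,\qquad\mu(B_R(0))\le CR^3|\log R|\quad\text{for small }R.$$

In both cases $\mu$ is an integral varifold with compact support and finite mass, and its density at the origin is infinite. For vector fields $Y\in C_c^1(\mathbb R^N\setminus\{0\},\mathbb R^N)$ we have
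$$\int_M\operatorname{div}_MY=-\int_M\langle\vec H,Y\circ f\rangle .$$
Cutting off a general vector field in $B_R(0)$ produces an error of order $R^{-1}\mu(B_R(0))$, which tends to zero. Since $\vec H$ is integrable, the formula holds for all $Y\in C^1_c(\mathbb R^N,\mathbb R^N)$.

The mean curvature of the varifold at a point is thus the average of $\vec H$ over the preimages of that point. By Jensen's inequality it belongs to $L^n(\mu)$. $\square$

## Appendix

### A Slowly varying cones

Let $\Sigma$ be an $(n-1)$-manifold and $\mathcal I$ an interval. Let $X:\Sigma\times\mathcal I\to\mathbb S^{N-1}$ be smooth, and suppose that each $X(\cdot,t)$ is an immersion. Denote its measure by $\mu_t$ and its mean curvature vector in the sphere by $\vec H_t$.

Let $Z$ be the vector field on $\Sigma\times\mathcal I$ with $dt(Z)=1$ for which $V=\partial_ZX$ is orthogonal to $dX(T\Sigma)$. Let $B$ be the component of $\partial_ZV$ orthogonal to $X$ and to $dX(T\Sigma)$. The *normal velocity* $V$ and the *normal acceleration* $B$ are unchanged by time dependent reparametrizations of $\Sigma$.

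**Lemma A.1.** *The map $f=e^tX$ is an immersion, and*
$$d\mu_f=e^{nt}\sqrt{1+|V|^2}\,d\mu_t\,dt,\qquad e^t|\vec H_f|\le|\vec H_t|+n|V|+|B|.\tag{A.1}$$

*Proof.* The vector $\partial_Zf=e^t(X+V)$ is orthogonal to $df(T\Sigma)$, and $V$ is orthogonal to $X$. This gives the first formula.

Next, $\partial_Z\partial_Zf=e^t(X+2V+\partial_ZV)$ and $\langle\partial_ZV,X\rangle=-|V|^2$. Let $\perp$ denote the projection onto the normal space of $f$. Taking the trace of the second fundamental form, we get
$$e^t\vec H_f=\Big(\vec H_t-(n-1)X+\frac{(1-|V|^2)X+2V+B}{1+|V|^2}\Big)^\perp .$$
Since $X+V$ is tangent to $f$, we have $X^\perp=-V^\perp$. Hence
$$e^t\vec H_f=\Big(\vec H_t+nV+\frac B{1+|V|^2}\Big)^\perp .\qquad\square$$

Suppose that $X$ is generated by profiles $c(u,t)$ as in Section 3. Then $Z=\partial_t-\gamma\,\partial_u$ with $\gamma=\langle c_t,c_u\rangle/|c_u|^2$. The vector $B$ corresponds to the normal part of $c_{tt}-2\gamma c_{tu}+\gamma^2c_{uu}$. Consequently
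$$|V|\le|c_t|,\qquad|B|\le|c_{tt}|+2|c_t|\frac{|c_{tu}|}{|c_u|}+|c_t|^2\frac{|c_{uu}|}{|c_u|^2}.\tag{A.2}$$

### B Removing branch points

The following perturbation by a holomorphic function is a familiar device for surfaces in codimension two, see for example [LS]. Let $F(\zeta,y)=e^tY_j(x,y)$ with $\zeta=t+i\sqrt2\,x$. This is a minimal immersion with metric $e^{2t}(|d\zeta|^2+2dy^2)$. Near a simple branch point of a covering of the $\zeta$-plane there is a complex coordinate $z$ with $\zeta=\zeta_0+z^2$.

**Lemma B.1.** *Let $\psi$ be a cutoff function on a small $z$-disc with $\psi=1$ near $0$. For $\varepsilon>0$ the map*
$$f_\varepsilon(z,y)=\big(F(\zeta_0+z^2,y),\ \varepsilon\psi(z)z\big)$$
*is an immersion, and $\mathcal W(f_\varepsilon)\to0$ as $\varepsilon\to0$.*

*Proof.* Away from $z=0$ the maps converge smoothly to a minimal immersion. Where $\psi=1$, the induced metric is
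$$W|dz|^2+2e^{2t}dy^2,\qquad W=4|z|^2e^{2t}+\varepsilon^2>0 .$$
Its Laplacian is
$$\Delta\phi=W^{-1}e^{-t}\operatorname{div}_z(e^t\nabla_z\phi)+\tfrac12e^{-2t}\phi_{yy}.$$
The divergence term is $O(|z|^2)$ for the components of $F(\zeta_0+z^2,y)$. It is $O(\varepsilon|z|)$ for $\varepsilon z$, because $|\nabla_zt|\le2|z|$. Both are $O(W)$, with constants independent of $\varepsilon$.

So the mean curvature and the area element of $f_\varepsilon$ are uniformly bounded. The claim follows by dominated convergence. $\square$
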